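\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Iterates of the Ramanujan $\tau$--function]{On the iterates of the Ramanujan $\tau$--function without the Primitive Divisor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short self-contained proof of the lower bound of Luca, Mabaso and St\u anic\u a for the largest prime factor of the iterates of the Ramanujan $\tau$-function at an even integer. We also obtain their conditional result on the size of the iterates, in a stronger form, from a single $abc$ equation.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's function $\tau$ is defined by
$$
\sum_{n\ge 1}\tau(n)x^n=x\prod_{j\ge 1}(1-x^j)^{24}.
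$$
It is multiplicative, it is odd exactly at the odd squares, and for every prime $p$ it satisfies Deligne's bound $|\tau(p)|\le 2p^{11/2}$ and the recurrence
\begin{equation}
\label{eq:rec}
\tau(p^{a+2})=\tau(p)\tau(p^{a+1})-p^{11}\tau(p^a)\qquad (a\ge 0).
\end{equation}
Lehmer conjectured that it never vanishes. With the conventions $\tau(-n):=\tau(n)$ and $\tau(0):=0$, we can form the iterates $\tau^{(k)}(n)$ for $k\ge 0$, and we call the set of them the {\it orbit} of $n$. Let $P(m)$ denote the largest prime factor of $m$.

Luca, Mabaso and St\u anic\u a \cite{LMS} conjectured that every $n>1$ has an infinite orbit. Their main result on the prime factors of the iterates, Proposition 1 in \cite{LMS}, is the following.

\begin{proposition}
\label{prop:1}
If Lehmer's conjecture is true, then
$$
P(\tau^{(k)}(n))\ge 3^{k-1}+2
$$
for every even $n\ge 2$ and every $k\ge 1$.
\end{proposition}

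The proof in \cite{LMS} rests on the Primitive Divisor Theorem of Bilu, Hanrot and Voutier \cite{BHV}, which in turn needs sharp estimates for linear forms in logarithms and the computer solution of many Thue equations. We use none of these. Our proof needs only Lucas's divisibility laws, the maximum modulus principle, and the beginning of one continued fraction.

Proposition \ref{prop:1} says nothing about orbits made of odd numbers. For those, Proposition 3 in \cite{LMS} shows that the $abc$-conjecture and Lehmer's conjecture together imply $|\tau(n)|>n$ for all large squares $n$. That argument splits into several cases, and calls on \cite{BHV}, a Baker-type bound, Mih\u ailescu's theorem, and Granville's theorem on values of binary forms. One identity replaces all of this, gives a better exponent, and makes Lehmer's conjecture unnecessary.

\begin{proposition}
\label{prop:2}
If the $abc$-conjecture is true, then for every $\varepsilon>0$ we have
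$$
|\tau(n)|\gg_\varepsilon n^{9/4-\varepsilon}\qquad \text{for all perfect squares } n\ge 1.
$$
In particular, there is an $n_0$ such that $|\tau(n)|>n$ for all squares $n>n_0$, and if the orbit of some $n>n_0$ has no even element, then it is infinite.
\end{proposition}

Under both conjectures, therefore, every $n>n_0$ has an infinite orbit.

We owe several ideas to earlier work. The reduction of Proposition \ref{prop:1} to one Lucas sequence is from \cite{LMS}. The passage from that sequence to Diophantine approximation goes back to Schinzel \cite{Sch} and Stewart \cite{Ste}. The work closest to ours is that of Voutier \cite{Vou}, who combined continued fractions with a quoted bound for two logarithms to treat all Lucas sequences of small height. In place of such a bound we prove Lemma \ref{lem:2}, by a stripped-down form of Laurent's interpolation determinant method, with a zero estimate of the kind used in \cite{Lau,LMN}. The identity behind Proposition \ref{prop:2} was combined with the $abc$-conjecture by Ribenboim and Walsh \cite{RW} for a fixed Lucas sequence, whereas here the sequence varies. For $\tau(p^2)$ and $\tau(p^4)$, related $abc$ arguments appear in \cite{LMS} and \cite{Ang}.

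\section{Proofs}

We write $\nu_q$ for the $q$-adic valuation and $\|y\|$ for the distance from $y$ to the nearest integer. The letters $\mu$, $\varphi$, $\omega$ have their usual meanings.

\subsection{Proof of Proposition \ref{prop:1}}

Let $u_0=0$, $u_1=1$ and $u_{m+2}=-3u_{m+1}-32u_m$. Then $u_m$ is odd for $m\ge 1$. Since $\tau(2)=-24$, recurrence \eqref{eq:rec} gives
\begin{equation}
\label{eq:tau2}
\tau(2^a)=2^{3a}u_{a+1}\qquad (a\ge 0).
\end{equation}
Our goal is to show that $P(u_m)\ge m-1$ for all $m\ge 2$.

We have $u_m=(\gamma^m-\delta^m)/(\gamma-\delta)$, where $\gamma,\delta=(-3\pm\sqrt{-119})/2$ have modulus $32^{1/2}$. The number $\theta:=\gamma/\delta$ satisfies $\theta+\theta^{-1}=-55/32$, so it is not a root of unity. Label the roots so that $\theta=e^{2\pi i\xi}$, where
$$
\xi=\frac{\arccos(-55/64)}{2\pi}=0.41457\,35560\,88599\,71869\,98841\ldots.
$$
These digits give the continued fraction
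$$
\xi=[0;2,2,2,2,1,9,9,43,1,3,4,33,1,1,1,1,1,13,1,\ldots].
$$
The denominators of its convergents include $q_5=41$, $q_6=398$ and $q_{19}=10705128841$. Recall that if $q_j\le d<q_{j+1}$, then $\|d\xi\|\ge\|q_j\xi\|>1/((a_{j+1}+2)q_j)$, where $a_{j+1}$ is the $(j+1)$st partial quotient. Since $\|41\xi\|=0.00248\ldots$, we get
\begin{equation}
\label{eq:cf}
\|d\xi\|>0.0024\quad (1\le d<398),\qquad\quad \|d\xi\|>\frac{1}{45d}\quad (1\le d\le 10^{10}).
\end{equation}

The first lemma turns such bounds into large prime factors. Put $g(m):=\varphi(m)/2^{\omega(m)}$.

\begin{lemma}
\label{lem:1}
Let $m\ge 2$, and let $\lambda>0$ satisfy $\|d\xi\|\ge\lambda$ for all $d\mid m$. If
\begin{equation}
\label{eq:crit}
\bigl(2\lambda\cdot 32^{g(m)}\bigr)^{2^{\omega(m)-1}}>m,
\end{equation}
then $u_m$ has a prime factor $q\ge m-1$. In particular, this holds if $2\lambda\cdot 32^{g(m)}>m$.
\end{lemma}

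\begin{proof}
We use Lucas's laws of apparition and repetition (see \cite{Car}). For each odd prime $q$ there is a positive integer $\rho=\rho(q)\le q+1$ such that $q\mid u_d$ if and only if $\rho\mid d$, and in that case $\nu_q(u_d)=\nu_q(u_\rho)+\nu_q(d/\rho)$.

It is enough to find a prime $q$ with $\rho(q)=m$. Suppose there is none, and put
$$
\Phi:=\prod_{d\mid m}|u_d|^{\mu(m/d)}.
$$
If $q=2$ or $\rho(q)\nmid m$, then $\nu_q(\Phi)=0$. Otherwise $m=\rho t$ with $t>1$, and
$$
\nu_q(\Phi)=\sum_{s\mid t}\mu(t/s)\bigl(\nu_q(u_\rho)+\nu_q(s)\bigr)=\sum_{s\mid t}\mu(t/s)\nu_q(s).
$$
The last sum is $1$ if $t$ is a power of $q$, and $0$ if not. Hence $\Phi$ divides $m$.

On the other hand,
$$
\Phi=32^{\varphi(m)/2}\prod_{d\mid m}|\theta^d-1|^{\mu(m/d)}.
$$
Here $4\lambda\le|\theta^d-1|\le 2$, and each of the exponents $1$ and $-1$ occurs $2^{\omega(m)-1}$ times. So $\Phi$ is at least the left-hand side of \eqref{eq:crit}, a contradiction.
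\end{proof}

For large $d$, a very crude substitute for \eqref{eq:cf} will do.

\begin{lemma}
\label{lem:2}
For every $d\ge 1$, we have $\|d\xi\|>32^{-401(1+\log d)^2}$.
\end{lemma}

\begin{proof}
Let $d$ be the least counterexample and let $b$ be the integer nearest to $d\xi$. Then $\gcd(b,d)=1$ by minimality, and $d>10^{10}$ by \eqref{eq:cf}. Put
$$
L:=\lceil\log d\rceil\ge 24,\qquad N:=400L^2,
$$
so that $|d\xi-b|\le 32^{-401L^2}$. Consider the matrix $(x^h\theta^{r\ell})$. Its $N$ rows are indexed by the pairs $(h,\ell)$ with $0\le h<400L$ and $0\le\ell<L$. Its columns are indexed by the set
$$
\Omega:=\{(x,r)\in\mathbb Z^2:\ 0\le x<(2L+1)d,\ \ 0\le r<201L,\ \ x\equiv br\ (\mathrm{mod}\ d)\}.
$$

\smallskip
\noindent{\it Step 1: the rows are linearly independent.}
If they are not, there are $n\ge 1$ distinct exponents $\ell_1,\ldots,\ell_n\in[0,L)$ and nonzero polynomials $F_1,\ldots,F_n$ of degree less than $400L$ such that
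$$
\sum_{s=1}^nF_s(x)\theta^{r\ell_s}=0\qquad\text{for all }(x,r)\in\Omega.
$$
Let $b_t\in[0,d)$ be the residue of $bt$ modulo $d$, and put
$$
D(X):=\det\bigl(F_s(X+b_t)\,\theta^{t\ell_s}\bigr)_{0\le t<n,\ 1\le s\le n}.
$$
The coefficient of $X^{\sum\deg F_s}$ in $D$ is the product of the leading coefficients of the $F_s$ and the Vandermonde determinant of the distinct numbers $\theta^{\ell_s}$. Thus $D\ne 0$, and $\deg D<N$.

Now take $(x,r)\in\Omega$ with $x<2Ld$ and $r<200L$. Then $(x+b_t,r+t)\in\Omega$ for $0\le t<n$. So the matrix defining $D(x)$ annihilates the nonzero vector $(\theta^{r\ell_s})_s$, and $D(x)=0$. There are $2L\cdot 200L=N$ such pairs. Their first coordinates are distinct, because $\gcd(b,d)=1$ and $200L<e^{L-1}<d$. Hence $D$ has too many roots.

\smallskip
We may therefore choose columns $(x_j,r_j)$, for $1\le j\le N$, whose determinant $\Delta$ is nonzero. Below we use that the sums of $h$ and of $\ell$ over all rows are at most $400L\cdot N/2$ and $L\cdot N/2$, respectively.

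\smallskip
\noindent{\it Step 2: a lower bound for $|\Delta|$.}
Multiplying each row $(h,\ell)$ by $\delta^{201L\ell}$ puts all entries in $\mathbb Z[\gamma]$. A nonzero element of this ring has modulus at least $1$. Since $|\delta|=32^{1/2}$, we get
\begin{equation}
\label{eq:lower}
|\Delta|\ge 32^{-101L^2\cdot N/2}.
\end{equation}

\smallskip
\noindent{\it Step 3: an upper bound for $|\Delta|$.}
Put $\eta_{\ell j}:=\theta^{r_j\ell}-e^{2\pi i\ell x_j/d}$. Since $x_j\equiv br_j\pmod d$, we have
$$
|\eta_{\ell j}|\le 2\pi r_j\ell\,|\xi-b/d|\le 32^{-N}.
$$
The entire function
$$
\Delta(z):=\det\Bigl((x_jz)^h\,e^{2\pi i\ell x_jz/d}+z^Nx_j^h\,\eta_{\ell j}\Bigr)
$$
satisfies $\Delta(1)=\Delta$. Its $j$th column has the form $\sum_{s<N}(x_jz)^s\mathbf f_s+O(z^N)$, with vectors $\mathbf f_s$ that do not depend on $j$. When we expand by multilinearity, a nonzero term uses each $\mathbf f_s$ at most once. So $\Delta(z)$ vanishes at $0$ to order at least $0+1+\cdots+(N-1)=N(N-1)/2$.

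Let $|z|=32$. Because $L\ge 24$, we have
$$
|x_jz|\le 32(2L+1)e^L\le 4^L=32^{0.4L},\qquad
\bigl|e^{2\pi i\ell x_jz/d}\bigr|\le e^{64\pi(2L+1)\ell}\le 32^{120L\ell}.
$$
Also $|z^N\eta_{\ell j}|\le 1$. Thus every entry in row $(h,\ell)$ has modulus at most $2\cdot 32^{0.4Lh+120L\ell}$, and
$$
|\Delta(z)|\le 2^NN!\cdot 32^{(160L^2+120L^2)N/2}\le 32^{281L^2\cdot N/2}.
$$
The maximum modulus principle, applied to $\Delta(z)/z^{N(N-1)/2}$, now gives
$$
|\Delta|\le 32^{(281L^2-N+1)N/2}.
$$
Comparing with \eqref{eq:lower}, we get $N-1\le 382L^2$. This is false, since $N=400L^2$.
\end{proof}

\begin{lemma}
\label{lem:3}
For every $m\ge 2$, the number $u_m$ has a prime factor $q\ge m-1$.
\end{lemma}

\begin{proof}
The function $g(m)/m^{2/3}$ is multiplicative. Its value at $p^a$ is $p^{a/3}(1-1/p)/2$, which increases with $a$, and which for $a=1$ is less than $1$ exactly when $p\le 7$. So its minimum is attained at $m=210$, where $g(m)=3$. Hence $g(m)>m^{2/3}/12$ for all $m$.

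If $m>10^{10}$, then $m^{2/3}/12>402(1+\log m)^2$. By Lemma \ref{lem:2}, we may apply Lemma \ref{lem:1} with $\lambda=32^{-401(1+\log m)^2}$.

If $398\le m\le 10^{10}$, then by \eqref{eq:cf} we may take $\lambda=1/(45m)$. It suffices to have $32^{m^{2/3}/12}>22.5\,m^2$. This holds at $m=398$, where the left side exceeds $32^{4.5}>5\cdot 10^6$, and the ratio of the left side to the right side increases from there on.

Finally, let $m<398$ and take $\lambda=0.0024$. Suppose that $m$ is divisible by $25$ or by a prime $p\ge 11$. Since $g(2)=1/2$ and $g\ge 1$ at all other prime powers, either $g(m)\ge 5$, or $g(m)\ge 5/2$ and $\omega(m)\ge 2$. In both cases the left-hand side of \eqref{eq:crit} is at least $(0.0048\cdot 32^{5/2})^2>398$. Any remaining $m$ is a multiple of $7$, $8$ or $9$, or else divides $60$. As $u_d\mid u_m$ whenever $d\mid m$, these cases are settled by the prime factorizations
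\begin{gather*}
u_7=7\cdot 1471,\qquad u_8=3\cdot 5\cdot 11\cdot 977,\qquad u_9=-23\cdot 35353,\\
u_5=241,\qquad u_4=3\cdot 5\cdot 11,\qquad u_3=-23,\qquad u_2=-3.\qedhere
\end{gather*}
\end{proof}

\noindent{\it End of the proof of Proposition \ref{prop:1}.}
By Lehmer's conjecture, no iterate of $n$ is zero. For odd $c$, formula \eqref{eq:tau2} gives $\tau(2^ac)=2^{3a}u_{a+1}\tau(c)$. By induction on $k$, the exponent $a:=\nu_2(\tau^{(k-1)}(n))$ is therefore at least $3^{k-1}$, and $u_{a+1}$ divides $\tau^{(k)}(n)$. Lemma \ref{lem:3} provides an odd prime $q\mid u_{a+1}$ with $q\ge a\ge 3^{k-1}$. Then $q\ge 3^{k-1}+2$, unless $q=a=3^{k-1}$. In that case $a=3$ and $k=2$, and we use the prime factor $11$ of $u_4$ instead.
\qed

\subsection{Proof of Proposition \ref{prop:2}}

The $abc$-conjecture asserts that, for $0<\varepsilon<1$ and coprime positive integers $A+B=C$, the product of the primes dividing $ABC$ is $\gg_\varepsilon C^{1-\varepsilon}$.

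Let $p$ be a prime, let $a\ge 2$ be even, and put $m:=a+1$. We claim that
\begin{equation}
\label{eq:pa}
|\tau(p^a)|\gg_\varepsilon p^{(9/4-17\varepsilon)a},
\end{equation}
uniformly in $p$ and $a$. If $\tau(p)=0$, then $|\tau(p^a)|=p^{11a/2}$ by \eqref{eq:rec}, and we are done.

Otherwise, let $f:=\nu_p(\tau(p))$. Deligne's bound and the values $\tau(2)=-24$, $\tau(3)=252$ show that $f\le 5$. Put $T:=\tau(p)/p^f$ and $Q:=p^{11-2f}$. Then $p\nmid T$ and $p\mid Q$, so Deligne's bound gives $T^2<4Q$. Let $\alpha,\beta$ be the roots of $X^2-TX+Q$, which have modulus $Q^{1/2}$, and put
$$
U:=\frac{\alpha^m-\beta^m}{\alpha-\beta},\qquad V:=\alpha^m+\beta^m.
$$
By \eqref{eq:rec}, we have $\tau(p^a)=p^{fa}U$. Modulo $p$ we have $U\equiv T^{m-1}$ and $V\equiv T^m$, so $p\nmid UV$. Thus, in the identity
$$
V^2+(4Q-T^2)U^2=4Q^m,
$$
all three terms are positive and their greatest common divisor divides $4$. The product of the primes that occur is at most $2p\cdot|V|\cdot 4Q\cdot|U|\le 16pQ^{m/2+1}|U|$. After dividing by the common factor, the $abc$-conjecture gives
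$$
|U|\gg_\varepsilon p^{-1}Q^{m/2-1-\varepsilon m}.
$$
Since $p^{fa}Q^{a/2}=p^{11a/2}$ and $Q\le p^{11}$, it follows that
$$
|\tau(p^a)|\gg_\varepsilon p^{11a/2-13/2-11\varepsilon m}.
$$
This implies \eqref{eq:pa}, because $13/2\le 13a/4$ and $m\le 3a/2$.

By \eqref{eq:pa}, we have $|\tau(p^a)|\ge p^{(9/4-18\varepsilon)a}$ for all but finitely many prime powers $p^a$ with $a$ even, and $\tau$ is nonzero at the exceptions. Multiplying over the prime powers in a square $n$, we get $|\tau(n)|\gg_\varepsilon n^{9/4-18\varepsilon}$. This is the stated bound, as $\varepsilon$ is arbitrary.

Lastly, if the orbit of $n>n_0$ has no even element, then every $|\tau^{(k)}(n)|$ is an odd square. These numbers therefore increase strictly with $k$.
\qed

\subsection{Comments}

Lemma \ref{lem:3} is unconditional, and Lehmer's conjecture serves in Proposition \ref{prop:1} only to keep the iterates away from $0$. The statement of Lemma \ref{lem:3} is not new, since it follows from \cite{Vou} or \cite{BHV} after a check of small indices. Our proof takes more space than that citation, but it replaces the whole of the cited work. It can be short because only one sequence is involved: one continued fraction covers all $m\le 10^{10}$, and beyond that point the constants in the determinant hardly matter. The other results of \cite{LMS}, on the prime factors of odd values of $\tau$ and of general orbits, involve infinitely many Lucas sequences, and we do not reprove them here.

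\end{document}
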